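\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\f}{\mathbf}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

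\title{The delocalized region of the Erd\H{o}s-R\'enyi graph\\ below the connectivity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the adjacency eigenvectors of the Erd\H{o}s-R\'enyi graph $\mathbb G(N,d/N)$ for $d=O(\log N)$, without excluding a neighbourhood of the origin. For $d\gg\sqrt{\log N}$ we prove that eigenvectors supported on small forests are the only obstruction to delocalization in $[-2\sqrt d,2\sqrt d]$: every eigenvector orthogonal to them is completely delocalized. This fails for $d=C\sqrt{\log N}$, however large the constant $C$. As a consequence, the giant component becomes completely delocalized in this interval at $d=\frac12\log N+\log\log N+O(1)$. For $d=b\log N$ with $b<1$, the largest squared entry of the normalized delocalized bulk eigenvectors has exact order $(\log N)^2/N$.
\end{abstract}

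\section{Introduction}

We denote by $A$ the adjacency matrix of $\mathbb G(N,d/N)$, the graph on $N$ vertices whose edges are present independently with probability $d/N$. This paper concerns the size, for large $N$, of
\[
q(\f u):=\frac{\norm{\f u}_\infty^2}{\norm{\f u}_2^2}
\]
for eigenvectors $\f u$ of $A$. We call $\f u$ completely delocalized if $q(\f u)=N^{-1+o(1)}$.

All eigenvectors are completely delocalized when $d\geq C\log N$ \cite{EKYY,HKM}. Alt, Ducatez, and Knowles \cite{ADK22} showed that $d\geq(b_*+\kappa)\log N$ suffices, where $b_*=1/(\log4-1)$, and that $d\geq(1+\kappa)\log N$ suffices for eigenvalues $\abs\lambda\leq(2-\kappa)\sqrt d$. Earlier, they had treated the region $\kappa\sqrt d\leq\abs\lambda\leq(2-\kappa)\sqrt d$ for $d\gg\sqrt{\log N}$ \cite{ADK21}. Below $b_*\log N$, vertices of large degree produce localized eigenvectors outside $[-2\sqrt d,2\sqrt d]$ \cite{ADK21,ADK23}. More recently, Henheik and Knowles \cite{HK} proved $q(\f u)\lesssim(\log N)/N$ in the bulk for $C(\log N)^2\leq d\leq N^{1-\kappa}$, and Bourgade, Cipolloni, Henheik, Huang, and Knowles \cite{BCHHK} proved a delocalization estimate, averaged over the bulk eigenvectors, whenever $d\to\infty$.

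These works leave open the behaviour of individual eigenvectors with $\abs\lambda=o(\sqrt d)$ when $d\leq\log N$. Some of them are localized: they live on small components, or on small forests attached to the giant component, such as the tuning forks of \cite[Section 1.5]{ADK21}. Such finitely supported eigenvectors are well known in quantum percolation \cite{CCFST,Salez}. They show that the constant $1$ in \cite{ADK22} cannot be lowered, but they say nothing about the other eigenvectors in the same spectral region.

We prove that all the others are completely delocalized. Call an eigenvector \emph{confined} if its support has at most $\sqrt N$ vertices, and let $\cK$ be the span of the confined eigenvectors. Both $\cK$ and $\cK^\perp$ are invariant under $A$. The cutoff $\sqrt N$ is immaterial: for $d\geq C\sqrt{\log N}$, the space $\cK$ is spanned by eigenvectors supported on forests with at most $(1+o(1))(\log N)/d$ vertices (Lemma \ref{lem:confined}). In particular, $\cK=\{0\}$ for $d\geq(1+\kappa)\log N$.

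Our main result is the following.

\begin{theorem}\label{thm:main}
For any constant $\kappa\in(0,1)$ there is a constant $C$ such that, for $1\leq d\leq\kappa^{-1}\log N$, with probability $1-o(1)$ every eigenvector $\f u\in\cK^\perp$, with eigenvalue $\lambda$, satisfies the following.
\begin{enumerate}
\item If $\abs\lambda\leq(2-\kappa)\sqrt d$ then
$\displaystyle q(\f u)\leq\frac{(\log N)^2}{(1+\lambda^2)N}\exp\Bigl[C\Bigl(\frac{\log N}d\Bigr)^2\Bigr]$.
\item If $\abs\lambda\leq2\sqrt{d+1-\kappa}$ then
$\displaystyle q(\f u)\leq\frac{(\log N)^C}{N}\exp\Bigl[C\Bigl(\frac{\log N}d\Bigr)^2\Bigr]$.
\end{enumerate}
\end{theorem}

For $d\gg\sqrt{\log N}$ the exponential factor is $N^{o(1)}$. Thus, compared with \cite[Theorem 1.1 (ii)]{ADK22}, the degree is lowered from $\log N$ to $\sqrt{\log N}$, the energy range contains the closed interval $[-2\sqrt d,2\sqrt d]$, and for $d\asymp\log N$ the loss $N^\kappa$ becomes a power of $\log N$. Both the power $(\log N)^2$ in (i) and the order of the exponent are optimal.

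\begin{theorem}\label{thm:lower}
Each of the following holds with probability $1-o(1)$.
\begin{enumerate}
\item Let $\kappa\log N\leq d\leq(1-\kappa)\log N$ for a constant $\kappa>0$. There is an eigenvector $\f u\in\cK^\perp$ with $\abs\lambda\leq(\log N)^2/N$, and every such eigenvector satisfies $q(\f u)\asymp(\log N)^2/N$.
\item Let $C\sqrt{\log N}\leq d\leq c\log N$, where $c,C>0$ are suitable universal constants. There is an eigenvector $\f u\in\cK^\perp$ with $\lambda\in[1,3]$ and
\[
q(\f u)\geq\frac1{N(\log N)^3}\exp\Bigl[c\Bigl(\frac{\log N}d\Bigr)^2\Bigr].
\]
\end{enumerate}
\end{theorem}

By (ii), complete delocalization in $\cK^\perp$ fails at $d=C\sqrt{\log N}$ for every large constant $C$.

On the scale $d\asymp\log N$, only finitely many eigenvalues are exceptional. Let $\Sigma_k$ be the set of eigenvalues of trees with at most $k$ vertices, so that $\Sigma_0=\emptyset$, $\Sigma_1=\{0\}$, and $\Sigma_2=\{0,\pm1\}$. We say that a graph is \emph{delocalized on} a set $J$ if all its eigenvectors with eigenvalues in $J$ satisfy $q(\f u)\leq(\log N)^C/N$, for a large enough constant $C$.

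\begin{corollary}\label{cor}
Let $J:=[-2\sqrt d,2\sqrt d]$, and let $k\in\{0,1,\dots\}$, $\kappa>0$, and $t\in\R$ be constants.
\begin{enumerate}
\item If $(\frac1{k+1}+\kappa)\log N\leq d\leq\kappa^{-1}\log N$ then, with probability $1-o(1)$, the graph is delocalized on $J\setminus\Sigma_k$ and its giant component is delocalized on $J\setminus\Sigma_{\lfloor k/2\rfloor}$.
\item If $d=\log N+t$ then the graph is delocalized on $J$ with probability $\exp(-\ee^{-t})+o(1)$.
\item If $d=\frac12\log N+\log\log N+t$ then the giant component is delocalized on $J$ with probability $\exp(-\ee^{-2t}/8)+o(1)$.
\end{enumerate}
\end{corollary}

The constant $\frac12$ is also the threshold above which the kernel of $A$ comes from isolated vertices alone \cite{CV}. We make no claim for $\abs\lambda>2\sqrt{d+1-\kappa}$, we have not optimized the logarithmic factor in Theorem \ref{thm:main} (ii), and we prove no lower bound for $d$ below $C\sqrt{\log N}$.

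The proofs in \cite{ADK21,ADK22} need all resolvent entries to be bounded, whereas here they can be as large as $1/\Im z$. We use instead that a vertex with a large diagonal entry cannot decrease the imaginary part of a Schur complement by much. This bounds eigenvectors on all vertices of degree at least $d/2$. The other vertices form clusters of size $O(1+(\log N)/d)$, and we extend the bound to them by a unique continuation estimate. That estimate is a quantitative Hautus test \cite{Hautus}, proved by an integrality argument in the spirit of \cite{Luck}.

Several further ingredients have precedents. The distinction between typical and atypical vertices is from \cite{ADK21}. Sampling of vertices and lower bounds on the imaginary part of the Schur complement are used in \cite{BCHHK}. Gaussian linearization of quadratic forms and concentration for the empirical law of the diagonal resolvent entries are familiar from heavy-tailed matrices \cite{BG}. The $1/d$ correction to the self-consistent equation goes back, for $d\geq N^c$, to \cite{LS}. Lemma \ref{lem:matrix} uses a continuous form of the random rounding of \cite{Liv}.

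\paragraph{Notation.}
We abbreviate $L:=\log N$, $p:=d/N$, $\ell:=1+L/d$, $H:=A/\sqrt d$, and $[n]:=\{1,\dots,n\}$. The letters $c,C$, and the constants implicit in $O(\cdot)$, $\lesssim$, and $\asymp$, depend only on $\kappa$. We always take $N$ large, and \emph{with high probability} means with probability $1-o(1)$. We write $\norm\cdot$ for the Euclidean and operator norms, and $\partial S$ for the set of vertices outside $S$ with a neighbour in $S$. A \emph{Bernoulli} vector or matrix has independent $\operatorname{Bernoulli}(p)$ entries. By taking real and imaginary parts, it suffices to consider real eigenvectors.

\section{Delocalization of approximate eigenvectors}\label{sec:quasi}

Unless stated otherwise, we assume from now on that
\begin{equation}\label{regime}
C_1\sqrt L\leq d\leq\kappa^{-1}L.
\end{equation}
For a deterministic parameter $\rho\in[\sqrt{\kappa/d},1]$, we set $I_\rho:=\{E\in\R:\abs E\leq2+1/d-\rho^2\}$ and
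\[
\sigma:=c_0\rho,\qquad\Gamma:=\frac{16}\sigma,\qquad\eps:=\rho^4\ee^{-C_0\ell},\qquad\eta_*:=\frac L{\eps^8N}.
\]
The constant $c_0\in(0,1]$ is fixed in the proof of Lemma \ref{lem:step}. We then choose $C_0$ large, and finally $C_1$ large. All three depend only on $\kappa$, and the constants in Section \ref{sec:law} do not depend on them. With this order of choices, $\eps=N^{-o(1)}$ and
\begin{equation}\label{small}
\eps\Gamma^3\ \text{ and }\ d^{-1}\log(1/\eps)\ \text{ are smaller than any prescribed constant.}
\end{equation}

For $E\in I_\rho$, an \emph{$E$-quasimode} is a real unit vector $\f u$ with $\norm{(H-E)\f u}\leq\eta_*/2$. A vertex is \emph{light} if its degree is less than $d/2$, and $\cL$ is the set of light vertices. The following proposition is proved in Section \ref{sec:law}.

\begin{proposition}\label{pro:regular}
With high probability, for all $E\in I_\rho$, every $E$-quasimode $\f u$ satisfies
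\[
\max_{x\notin\cL}u_x^2\leq4\Gamma\eta_*,\qquad\max_{y\in[N]}\sum_{x\notin\cL}A_{yx}u_x^2\leq9\eps^{-2}\Gamma\eta_*.
\]
\end{proposition}

\subsection{Unique continuation -- proof of Theorem \ref{thm:main}}

Link two light vertices if their graph distance is at most $2$, and call the resulting connected classes \emph{clusters}. Let $s_x$ be the size of the cluster of $x$, with $s_x:=0$ for $x\notin\cL$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:graph}
For $x\in[N]$ and integers $1\leq s\leq L$ we have $\P(s_x\geq s)\leq\ee^{-ds/8}$. Moreover, with high probability the following holds.
\begin{enumerate}
\item All degrees are at most $\Delta:=10L/\kappa$, $\max_xs_x\leq16\ell$, and $\abs\cL\leq N\ee^{-d/10}$.
\item Every set of $j\leq3\sqrt N$ vertices spans at most $5j/4$ edges. Hence, if $1\leq\abs S\leq\sqrt N$, fewer than $2\abs S$ vertices of $\partial S$ have two or more neighbours in $S$.
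\end{enumerate}
\end{lemma}

\begin{lemma}[Unique continuation]\label{lem:uc}
Let $P$ be a symmetric $s\times s$ integer matrix and $B$ an integer matrix with $s$ columns, such that $\Tr P^2\leq5s$ and $\Tr B^*B\leq5s$. Let $\f v\in\R^s$ be orthogonal to every eigenvector of $P$ lying in $\ker B$. Then for all $\lambda\in\R$
\[
(1+\abs\lambda)\norm{\f v}\leq\ee^{Cs^2}\bigl(\norm{(P-\lambda)\f v}+\norm{B\f v}\bigr).
\]
\end{lemma}

Before proving Lemma \ref{lem:uc}, we use it to extend Proposition \ref{pro:regular} to all vertices.

\begin{proposition}\label{pro:all}
With high probability, for all $E\in I_\rho$ and $x\in[N]$, every $E$-quasimode $\f u\in\cK^\perp$ satisfies
\[
u_x^2\leq\rho^{-48}\,\ee^{C\ell+Cs_x^2}\frac{L^2}{(1+dE^2)N}.
\]
\end{proposition}

\begin{proof}
For $x\notin\cL$ this follows from Proposition \ref{pro:regular}, as $1+dE^2\lesssim L$ and $\Gamma\leq1/\eps$. Otherwise, let $S$ be the cluster of $x$, $s:=\abs S$, $\lambda:=\sqrt dE$, and let $\f v$ be the restriction of $\f u$ to $S$. All light neighbours of a vertex $y\in S\cup\partial S$ belong to $S$, and $\partial S\cap\cL=\emptyset$. Hence, for such $y$,
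\[
(A\f v-\lambda\f v)_y=(A\f u-\lambda\f u)_y-\sum_{w\notin\cL}A_{yw}u_w+\lambda u_y\f 1_{y\notin S}.
\]
By Proposition \ref{pro:regular} and the Cauchy-Schwarz inequality, the square of the right-hand side is $O(\Delta\eps^{-2}\Gamma\eta_*)=O(\eps^{-11}L^2/N)$.

Let $P:=(A_{yw})_{y,w\in S}$, and let $B$ consist of the distinct rows of $(A_{yw})_{y\in\partial S,w\in S}$. By Lemma \ref{lem:graph} (ii), $\Tr P^2\leq5s/2$, the matrix $B$ has at most $3s$ rows, and $\Tr B^*B\leq s+15s/4$. An eigenvector of $P$ in $\ker B$, extended by zero, is a confined eigenvector of $A$, and is therefore orthogonal to $\f v$. The claim follows from Lemma \ref{lem:uc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $d<C_1\sqrt L$, both bounds exceed $1$ as soon as $C\geq2C_1^2$. Otherwise, apply Proposition \ref{pro:all} with $E=\lambda/\sqrt d$, and use $s_x\leq16\ell\lesssim L/d$. For (i) take $\rho^2=\kappa$. For (ii) take $\rho^2=\kappa/d$, noting that $2\sqrt{1+(1-\kappa)/d}\leq2+(1-\kappa)/d$.
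\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:uc}]
Since $\norm P\leq\sqrt{5s}$, we may assume that $\abs\lambda\leq2\sqrt{5s}$. Let $X:=\sum_{j=0}^{s-1}P^jB^*BP^j$. The space $\ker X=\bigcap_{j<s}\ker BP^j$ is contained in $\ker B$, and it is invariant under $P$ by the Cayley-Hamilton theorem. It is thus spanned by eigenvectors of $P$ in $\ker B$, so that $\f v\perp\ker X$.

The product of the nonzero eigenvalues of the integer matrix $X\geq0$ is, up to sign, a coefficient of its characteristic polynomial, and hence at least $1$. Each nonzero eigenvalue is therefore at least $1/\det(1+X)$. From $1+X\leq6s(1+P^2)^s$ we get
\[
\det(1+X)\leq(6s)^s\ee^{s\Tr P^2}\leq\ee^{Cs^2},
\]
whence $\norm{\f v}^2\leq\ee^{Cs^2}\sum_{j<s}\norm{BP^j\f v}^2$. Finally, $BP^j\f v=\lambda^jB\f v+B\sum_{i<j}\lambda^{j-1-i}P^i(P-\lambda)\f v$ has norm at most $(Cs)^s(\norm{B\f v}+\norm{(P-\lambda)\f v})$.
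\end{proof}

\subsection{Confined eigenvectors -- proof of Corollary \ref{cor}}

\begin{lemma}\label{lem:confined}
With high probability, $\cK$ is spanned by eigenvectors whose support $S$ has the following properties: $\abs S\leq(1+o(1))L/d$, the set $S\cup\partial S$ induces a tree, each vertex of $\partial S$ has at least two neighbours in $S$, and $S\subset\cL$.
\end{lemma}

\begin{proof}
Split the support of a confined eigenvector into classes by linking vertices at distance at most $2$. The sets $S\cup\partial S$ associated with the classes $S$ are connected and pairwise disjoint, so that the restriction to each class is again an eigenvector. By the eigenvalue equation, each vertex of $\partial S$ has at least two neighbours in $S$. Hence $\abs{S\cup\partial S}\leq3\abs S$ by Lemma \ref{lem:graph} (ii).

By Cayley's formula, the expected number of sets $S$ of size $s\leq\sqrt N$ for which $S\cup\partial S$ is connected and has at most $3s$ vertices is at most
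\[
\sum_{j=s}^{3s}\binom Nj2^jj^{j-2}p^{j-1}(1-p)^{s(N-3s)}\leq N\ee^{-s(d-4\log d)}.
\]
The sum over $s\geq(L+\log L)/(d-4\log d)$ is $o(1)$. Requiring one more edge inside $S\cup\partial S$ yields an extra factor $9s^2p$, after which the sum over all $s\geq1$ is $o(1)$. Finally, the degrees in $S$ are at most $3\abs S\leq4L/d<d/2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (i), the supports in Lemma \ref{lem:confined} have $\abs S\leq k$. The restriction of such an eigenvector to a component of the forest induced by $S$ is an eigenvector of that component, so that $\lambda\in\Sigma_k$. If $S$ lies in the giant component then $\partial S\neq\emptyset$. As $S\cup\partial S$ has no cycle, the forest then has at least two components, and $\lambda\in\Sigma_{\lfloor k/2\rfloor}$. Thus the eigenvectors considered in (i) lie in $\cK^\perp$, and Theorem \ref{thm:main} applies.

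In case (ii), $\abs S=1$, so that $S$ is an isolated vertex. In case (iii), $\abs S\leq2$, and if $S$ lies in the giant component then it is a pair of leaves with a common neighbour. Conversely, each of these structures carries an eigenvector with $\lambda=0$ and $q\geq1/2$. By the usual computation of factorial moments, their numbers are asymptotically Poisson, with means $N\ee^{-d}=\ee^{-t}$ and $\lim\frac12Nd^2\ee^{-2d}=\ee^{-2t}/8$ respectively. In case (iii), with high probability all such pairs lie in the giant component, because the other components have at most two vertices \cite{Bol}.
\end{proof}

\section{Local law and proof of Proposition \ref{pro:regular}}\label{sec:law}

For $z=E+\ii\eta$ let $G\equiv G(z):=(H-z)^{-1}$, and let $G^{(T)}$ be the resolvent of the minor of $H$ on $[N]\setminus T$. The basic properties of these matrices are collected in Appendix \ref{app}. We work on the grid
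\[
\f S:=\bigl\{E+\ii2^j\eta_*:\ E\in I_\rho\cap\tfrac{\eta_*}2\mathbb Z,\ j=0,1,\dots,\ 2^j\eta_*\leq1\bigr\},
\]
which has at most $N$ points. A vertex $x$ is \emph{typical} at $z$ if $\Im G_{xx}\geq\sigma$ and $\abs{G_{xx}}\leq3$.

\begin{theorem}[Local law]\label{thm:law}
With high probability, for all $z\in\f S$, at most $\eps N$ vertices are atypical, and $\abs{G_{xx}}\leq\Gamma$ for all $x\notin\cL$.
\end{theorem}

\subsection{Proof of the local law}

The first lemma bounds a Schur complement from below. It needs no bound on the diagonal entries beyond the trivial one.

\begin{lemma}\label{lem:ball}
Let $N/2\leq N'\leq N$. Let $W$ be a deterministic real symmetric $N'\times N'$ matrix with $0\leq W\leq1/\eta_*$, at most $2\eps N$ of whose diagonal entries are smaller than $\sigma/4$. For a Bernoulli vector $\f a$,
\[
\P\Bigl(\sum_xa_x\geq d/2,\ \scal{\f a}{W\f a}\leq d/\Gamma\Bigr)=O(N^{-10}).
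\]
\end{lemma}

\begin{proof}
Let $t:=8\sigma^{-1}\log(1/\eps)$, let $\f g$ be a centred Gaussian vector with covariance $W$, and set $\phi:=\frac1{N'}\sum_x\ee^{\ii\sqrt tg_x}$. Then $0\leq\E\phi\leq4\eps+\ee^{-t\sigma/8}=5\eps$. As a function of a standard Gaussian vector, $\phi$ has Lipschitz constant at most $\sqrt{t/(N'\eta_*)}$. Gaussian concentration and \eqref{small} give
\[
\P(\abs\phi>7\eps)\leq4\exp\Bigl(-\frac{\eps^2N'\eta_*}{2t}\Bigr)\leq4\eps^d.
\]
The event $\sum_xa_x>N^{1/3}$ is negligible, so we condition on $\sum_xa_x=D\in[d/2,N^{1/3}]$. Let $\f a'$ be the sum of $D$ independent uniformly chosen coordinate vectors. These are distinct with probability at least $1/2$, and conditionally on this event $\f a'$ has the law of $\f a$. Since $\abs\phi\leq1$,
\[
\E\,\ee^{-t\scal{\f a}{W\f a}/2}\leq2\,\E\,\ee^{-t\scal{\f a'}{W\f a'}/2}=2\,\E\,\ee^{\ii\sqrt t\scal{\f g}{\f a'}}=2\,\E\,\phi^D\leq10(7\eps)^{d/2}.
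\]
As $\ee^{td/(2\Gamma)}=\eps^{-d/4}$, Markov's inequality bounds the conditional probability by $10(49\eps)^{d/4}$. This is at most $N^{-10}$ for large $C_0$.
\end{proof}

Next, we derive an equation for the empirical law of the $G_{xx}$. Set $n:=\lceil\eps^{-5}L\rceil$, so that
\begin{equation}\label{n}
\frac{n+1}{N\eta}\leq2\eps^3\qquad(z\in\f S).
\end{equation}
Let $\f a\in\{0,1\}^N$ be a Bernoulli vector and let $\tau$ be uniform on $[n]$, with $A,\f a,\tau$ independent. We write $\f P$ and $\f E$ for probability and expectation over $(\f a,\tau)$ only, and define
\[
Q:=\frac1d\sum_{x,y>\tau}a_xa_yG^{([\tau])}_{xy}.
\]

\begin{lemma}[Sampling]\label{lem:sampling}
Let $z\in\f S$, and let $f:\C\to\C$ be deterministic and $\Gamma$-Lipschitz, with $\abs f\leq64$. With probability $1-O(N^{-10})$,
\begin{equation}\label{sampling}
\frac1N\sum_xf(G_{xx})=\f Ef\Bigl(-\frac1{z+Q}\Bigr)+O(\eps^2).
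\end{equation}
\end{lemma}

\begin{proof}
We compare both sides with the average of $X_i:=f(G_{ii}^{([i-1])})$ over $i\in[n]$. Let $\mathcal F_i$ be generated by the edges inside $[N]\setminus[i]$. Since $X_i$ is $\mathcal F_{i-1}$-measurable, the variables $X_i-\E[X_i|\mathcal F_i]$, taken in the order $i=n,\dots,1$, are bounded martingale differences. By \eqref{schur}, $\frac1n\sum_i\E[X_i|\mathcal F_i]=\f Ef(-1/(z+Q))$. By Azuma's inequality, this quantity is within $\eps^2$ of $\frac1n\sum_iX_i$, except with probability $O(\ee^{-c\eps^4n})=O(N^{-10})$.

For the left-hand side, we may by exchangeability replace $1,\dots,n$ with distinct vertices $x_1,\dots,x_n$ chosen uniformly and independently of $A$. Given $A$ and $x_1,\dots,x_{i-1}$, and writing $T=\{x_1,\dots,x_{i-1}\}$, the mean of $X_i$ is
\[
\frac1{N-\abs T}\sum_{x\notin T}f(G_{xx}^{(T)})=\frac1N\sum_xf(G_{xx})+O\Bigl(\frac{\Gamma n}{N\eta}\Bigr)
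\]
by \eqref{stability}. The error is $O(\eps^2)$ by \eqref{n}. A second application of Azuma's inequality, now in the order $i=1,\dots,n$, concludes the proof.
\end{proof}

Let $\chi(w):=w\min\{1,8/\abs w\}$ be the projection onto the disc of radius $8$. Let $f_0(w)$ be the minimum of $1$ and $\sigma^{-1}$ times the distance from $w$ to $\{w':\Im w'\geq2\sigma,\ \abs{w'}\leq2\}$. Thus $f_0(G_{xx})=1$ for atypical $x$. For $0\leq i\leq n$, let $U_i$ be the set of $x>i$ with at least $d/2$ neighbours in $[N]\setminus[i]$. These sets decrease in $i$, and $U_0=\cL^c$.

\begin{lemma}[Bootstrapping step]\label{lem:step}
Let $z\in\f S$. Suppose that \eqref{sampling} holds for $f\in\{\chi,\chi^2,\abs\chi,(\Im\chi)^2,f_0\}$, that $p\abs{U_n^c}\leq\eps^2$, and that
\begin{equation}\label{apriori}
\abs{\{x:\abs{G_{xx}}>6\}}\leq\eps N,\qquad\abs{G_{xx}^{([i])}}\leq\Gamma\quad(0\leq i\leq n,\ x\in U_i).
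\end{equation}
Then at most $\eps N$ vertices are atypical at $z$.
\end{lemma}

\begin{proof}
Put $\chi_x:=\chi(G_{xx})$, $m_k:=\frac1N\sum_x\chi_x^k$, and $\delta:=\eps\Gamma$. By \eqref{small}, both $\delta/\rho^2$ and $\delta^2/\eps$ are as small as we wish.

\emph{Step 1: decomposition of $Q$.} Abbreviate $G':=G^{([\tau])}$ and $U:=U_\tau$. On the event $\supp\f a\subset U$, which has $\f P$-probability at least $1-\eps^2$, we have $Q=m_1+\xi+\zeta_1+\zeta_2$, where
\begin{gather*}
\xi:=\frac1d\sum_{x}(a_x-p)\chi_x,\qquad\zeta_2:=\frac1d\sum_{x\in U}a_x\bigl(G'_{xx}-\chi(G'_{xx})\bigr),\\
\zeta_1:=\frac1d\sum_{x\in U}a_x\bigl(\chi(G'_{xx})-\chi_x\bigr)+\frac1d\sum_{x\neq y\in U}a_xa_yG'_{xy}.
\end{gather*}
We have $\f E\xi=0$, $\f E\xi^2=(1-p)m_2/d$, and $\f E\abs\xi^4\lesssim d^{-2}$. By Bernstein's inequality and \eqref{small}, $\f P(\abs\xi>1/300)\leq4\ee^{-cd}\leq\eps^2$.

By \eqref{ward} and \eqref{apriori}, the matrix $(G'_{xy}\f 1_{x\neq y})_{x,y\in U}$ has norm at most $2/\eta$ and squared Hilbert-Schmidt norm at most $N\Gamma/\eta$. In the second sum of $\zeta_1$ we write $a_x=p+(a_x-p)$ and compute second moments. In the first we use \eqref{stability}. This gives
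\[
\f E\abs{\zeta_1}\lesssim\frac{n+d}{N\eta}+\sqrt{\frac\Gamma{N\eta}}\lesssim\eps^3.
\]

By \eqref{stability} and \eqref{apriori}, at most $2\eps N$ vertices of $U$ have $\abs{G'_{xx}}>8$. Hence $\abs{\zeta_2}\leq\Gamma Y/d$, where, given $\tau$, the variable $Y$ is binomial with mean at most $2\eps d$. Since $\f EY(Y-1)\leq4\eps^2d^2$ and $d/\Gamma\to\infty$, we get $\f E\abs{\zeta_2}\leq2\delta$ and $\f P(\abs{\zeta_2}>1/300)\lesssim\delta^2$. Note also that $\Im\zeta_2\geq0$. Altogether, the event
\[
\Xi:=\{\supp\f a\subset U,\ \abs{\zeta_1}\leq\eps,\ \abs{\zeta_2}\leq1/300,\ \abs\xi\leq1/300\}
\]
satisfies $\f P(\Xi^c)\lesssim\delta^2$, and on it $\abs{Q-m_1}\leq1/100$.

\emph{Step 2: the self-consistent equation.} If $\abs{z+m_1}<1/7$ then $\abs{z+Q}^{-1}\geq6.5$ on $\Xi$, and \eqref{sampling} with $f=\abs\chi$ gives the contradiction $6+8\eps\geq6.5-O(\delta^2)$. Therefore $h:=-1/(z+m_1)$ satisfies $1/11\leq\abs h\leq7$ and $\Im h>0$. On $\Xi$ we have $\abs{z+Q}\geq1/8$ and
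\begin{equation}\label{expansion}
-\frac1{z+Q}=h+h^2\xi+h^3\xi^2+O(\abs\xi^3+\eps+\abs{\zeta_2}).
\end{equation}
Moreover, $\f E\f 1_{\Xi^c}(1+\abs\xi^2)\lesssim\delta$ by the Cauchy-Schwarz inequality. Thus \eqref{sampling} with $f=\chi$ and $f=\chi^2$ yields
\[
m_1=h+h^3m_2/d+O(d^{-3/2}+\delta),\qquad m_2=h^2+O(d^{-1/2}+\delta).
\]
Consequently,
\begin{equation}\label{sce}
-z=h+\frac1h+\frac{h^5}d+O(d^{-3/2}+\delta).
\end{equation}
Write $h=r\ee^{\ii\vartheta}$ with $0<\vartheta<\pi$. Both $\cos\vartheta$ and $\cos5\vartheta$ equal $\pm1+O(\sin^2\vartheta)$, with the same sign. The real part of \eqref{sce} therefore gives
\[
\abs E\geq r+1/r+r^5/d-O(\sin^2\vartheta+d^{-3/2}+\delta).
\]
We have $r+1/r+r^5/d\geq2+1/d-7/d^2$. Indeed, this is clear for $r\geq1$, and for $r<1$ it follows from $r+1/r\geq2+(1-r)^2$ and $r^5\geq1-5(1-r)$. Since $E\in I_\rho$ and $\rho^2\geq\kappa/d$, we conclude that $\sin\vartheta\gtrsim\rho$. The imaginary part of \eqref{sce} gives $(r-1/r)\sin\vartheta\leq C(1/d+\delta)$, which then forces $r\leq3/2$. As $m_1=h+O(1/d+\delta)$, we have shown that
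\begin{equation}\label{h}
\abs h\leq3/2,\qquad\Im m_1\asymp\Im h\gtrsim\rho.
\end{equation}

\emph{Step 3: counting atypical vertices.} By \eqref{expansion} and \eqref{sampling} with $f=(\Im\chi)^2$,
\[
v:=\frac1N\sum_x(\Im\chi_x)^2\lesssim(\Im h)^2+\frac1d+\delta\lesssim(\Im m_1)^2.
\]
The variable $\Im(m_1+\xi)=\frac1d\sum_xa_x\Im\chi_x$ is a sum of independent nonnegative terms. Chernoff's bound, together with $\ee^{-t}\leq1-t+t^2/2$ for $t\geq0$, gives
\[
\f P\bigl(\Im(m_1+\xi)\leq\tfrac12\Im m_1\bigr)\leq\exp\Bigl(-\frac{d(\Im m_1)^2}{8v}\Bigr)\leq\ee^{-cd}\leq\eps^2.
\]
By \eqref{h} and $\Im\zeta_2\geq0$, with $\f P$-probability $1-O(\delta^2)$ we thus have $\Im Q\geq\frac12\Im m_1-\eps\gtrsim\rho$ and $1/2\leq\abs{z+Q}\leq12$. In that case $-1/(z+Q)$ has modulus at most $2$ and imaginary part at least $c\rho$, where $c\leq1$ depends only on $\kappa$. We fix $c_0:=c/2$, so that $f_0(-1/(z+Q))=0$. By \eqref{sampling} with $f=f_0$, the proportion of atypical vertices is $O(\delta^2)$, and hence at most $\eps$.
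\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:law}]
With high probability, the following three statements hold. First, \eqref{sampling} holds for all $z\in\f S$ and the five functions of Lemma \ref{lem:step}. Second, $\abs{U_n^c}\leq n+N\ee^{-d/10}$ by \eqref{chernoff} and Markov's inequality, so that $p\abs{U_n^c}\leq\eps^2$. Third, for all $z\in\f S$, $0\leq i\leq n$, and $x\in U_i$, we have $\abs{G_{xx}^{([i])}}\leq\Gamma$ whenever $W=\Im G^{([i]\cup\{x\})}$ satisfies the hypotheses of Lemma \ref{lem:ball}. The last statement follows from that lemma, \eqref{schur}, and a union bound, because the edges at $x$ are independent of $W$.

The rest of the argument is deterministic. We fix $E$ and descend through the dyadic values of $\eta$. The largest one exceeds $1/2$, so that \eqref{apriori} is trivial there and Lemma \ref{lem:step} applies.

Suppose now that at most $\eps N$ vertices are atypical at $E+2\ii\eta$. By \eqref{monotone}, at $z=E+\ii\eta$ all but $\eps N$ vertices satisfy $\Im G_{yy}\geq\sigma/2$ and $\abs{G_{yy}}\leq6$. By \eqref{stability} and \eqref{n}, removing at most $n+1$ vertices changes at most $8\eps^3N/\sigma\leq\eps N$ diagonal entries by more than $\sigma/4$. Hence all the matrices $W$ above satisfy the hypotheses of Lemma \ref{lem:ball}, and \eqref{apriori} holds at $z$. Lemma \ref{lem:step} completes the induction. The case $i=0$ of \eqref{apriori} is the second claim.
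\end{proof}

\subsection{The mass on a neighbourhood -- proof of Proposition \ref{pro:regular}}

To obtain the sharp power of $L$, we need a matrix version of Lemma \ref{lem:ball}. Set $K:=\eps^{-2}$. We call a real symmetric matrix $0\leq W\leq1/\eta_*$ of size at most $N$ \emph{admissible} if it has two properties: at least $N/2$ diagonal entries are at least $\sigma/2$, and after discarding at most $N\ee^{-d/10}$ diagonal entries, the others sum to at most $2\Gamma N$.

\begin{lemma}\label{lem:matrix}
Let $W$ be deterministic and admissible, let $B$ be a Bernoulli matrix with $1\leq r\leq\Delta$ columns, and let $M:=B^*WB/d$. With probability at least $1-2\ee^{-d}N^{-3}$, there is no $\theta^0\in\R^r$ with
\begin{equation}\label{theta}
\norm{\theta^0}_\infty\leq1,\qquad\norm{\theta^0}^2=K,\qquad\scal{\theta^0}{M\theta^0}\leq1.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta:=\{\theta\in\R^r:\norm\theta_\infty\leq2,\ K/4\leq\norm\theta^2\leq4K\}$ and $Z:=\int_\Theta\ee^{-d\scal\theta{M\theta}/2}\,\dd\theta$. We show that $\E Z$ is small, while \eqref{theta} forces $Z$ to be large.

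Fix $\theta\in\Theta$ and let $\f g$ be centred Gaussian with covariance $W$. Since $\abs{1-p+p\ee^{\ii t}}^2=1-p(1-p)\abs{1-\ee^{\ii t}}^2$,
\[
\E\,\ee^{-d\scal\theta{M\theta}/2}=\E\prod_{v,w}(1-p+p\ee^{\ii\theta_wg_v})\leq\E\,\ee^{-d\Phi^2/4},\qquad\Phi:=\Bigl(\frac1N\sum_{v,w}\abs{1-\ee^{\ii\theta_wg_v}}^2\Bigr)^{1/2}.
\]
By admissibility, $\E\Phi^2\geq\sum_w(1-\ee^{-\sigma\theta_w^2/4})\geq\sigma K/32$. As a function of a standard Gaussian vector, $\Phi$ has squared Lipschitz constant, and hence variance, at most $4K/(N\eta_*)$. Thus $\E\Phi\geq\sqrt{\sigma K}/8$ and $\P(\Phi\leq\sqrt{\sigma K}/16)\leq\ee^{-c\sigma N\eta_*}$. Using $N\eta_*\geq Kd$ and the volume of a Euclidean ball, we find
\begin{equation}\label{EZ}
\E Z\leq2(CK/r)^{r/2}\ee^{-c\sigma Kd}.
\end{equation}

Suppose that \eqref{theta} holds, and let $h_w:=(r(1+M_{ww}))^{-1/2}$. The box $\theta^0+\prod_w[-h_w,h_w]$ lies in $\Theta$, and the mean of $\scal\theta{M\theta}$ over it is at most $2$. By Jensen's inequality,
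\begin{equation}\label{Z}
Z\geq\ee^{-d}r^{-r/2}\prod_w(1+M_{ww})^{-1/2}.
\end{equation}

The variables $M_{ww}$ are independent, and $1+M_{ww}\leq N^2$. A given column of $B$ meets the discarded indices with probability at most $d\ee^{-d/10}$. The expectation of $M_{ww}$ on the complementary event is at most $2\Gamma+d/(N\eta_*)\leq3\Gamma$. With $\gamma:=1/(40\ell)$ we have $N^{2\gamma}\leq\ee^{d/20}$, and so $\E(1+M_{ww})^\gamma\leq2+3\Gamma\leq K$. By Markov's inequality, except with probability $\ee^{-d}N^{-3}$,
\[
\sum_w\log(1+M_{ww})\leq40\ell(r\log K+d+3L)\lesssim d(\log K)^3,
\]
where we used $L\leq\ell d$ and $\ell\leq\log K$. By \eqref{EZ} and \eqref{Z}, the probability that both this bound and \eqref{theta} hold is at most $\exp(Cd(\log K)^3-c\sigma Kd)$. Since $\sigma K\geq\sqrt K$ and $K$ is large, this is at most $\ee^{-d}N^{-3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:regular}]
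For every quasimode $\f u$ there is $z\in\f S$ with $\Im z=\eta_*$ and $\norm{(H-z)\f u}\leq2\eta_*$. Writing $\f u=G(H-z)\f u$ and using \eqref{ward}, we get $u_x^2\leq4\eta_*\Im G_{xx}$. The first claim now follows from Theorem \ref{thm:law}.

For the second claim, fix $z\in\f S$ with $\Im z=\eta_*$, a vertex $y$, and a set $R\not\ni y$ with $1\leq\abs R\leq\Delta$. Define
\[
W^0:=\Im G^{(R)},\qquad W:=W^0-\frac{W^0\f e_y\f e_y^*W^0}{W^0_{yy}},\qquad B:=(A_{vw})_{v\notin R,\,w\in R},\qquad M:=\frac{B^*WB}d,
\]
where $\f e_y$ is the coordinate vector. Then $0\leq W\leq W^0$, and $W$ is independent of $B$. Since $W\f e_y=0$, neither $W$ nor $M$ depends on the edges between $y$ and $R$. By Lemma \ref{lem:matrix}, the probability that $y$ is adjacent to all of $R$, that $W$ is admissible, and that \eqref{theta} has a solution is at most $2p^{\abs R}\ee^{-d}N^{-3}$. As $\sum_Rp^{\abs R}\leq\ee^d$, with high probability this happens for no triple $(z,y,R)$.

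The matrix $W^0-W$ has rank one and norm at most $1/\eta_*$, so that \eqref{stability} gives
\[
\sum_{v\notin R}\abs{W_{vv}-\Im G_{vv}}\leq(\Delta+1)/\eta_*\lesssim\eps^8N.
\]
By Theorem \ref{thm:law} and Lemma \ref{lem:graph}, with high probability all these matrices $W$ are therefore admissible, the discarded indices being the light ones.

Now let $R$ be the set of neighbours of $y$ outside $\cL$, and let $\f u_R$ be the restriction of $\f u$ to $R$. Restricting $(H-z)\f u$ to $R^c$ and applying $G^{(R)}$, we obtain $\norm{d^{-1/2}G^{(R)}B\f u_R}\leq3$. By \eqref{ward} and $W\leq W^0$, this implies $\scal{\f u_R}{M\f u_R}\leq9\eta_*$. If $\norm{\f u_R}^2>9K\Gamma\eta_*$ then, by the first claim, $\theta^0:=\sqrt K\f u_R/\norm{\f u_R}$ satisfies \eqref{theta}, a contradiction.
\end{proof}

\section{Lower bounds and proof of Theorem \ref{thm:lower}}

In this section $\rho=1$. For an interval $J\subset[-4,4]$, let $\Pi_J$ be the projection onto the span of the eigenvectors of $A$ in $\cK^\perp$ with eigenvalues in $J$. If $\abs J\leq1/N$, each real unit vector in its range is a quasimode. By subdividing $J$, we deduce from Proposition \ref{pro:all} that with high probability, for all $J$ and $x$,
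\begin{equation}\label{projection}
(\Pi_J)_{xx}\leq(\abs J+1/N)L^2\ee^{C\ell+Cs_x^2}.
\end{equation}

To \emph{plant} a tree $T$ with root $o$ in a graph on $[N]$, choose a uniform injection $\iota:T\sqcup\{*\}\to[N]$, delete all edges meeting $\iota(T)$, insert the edges of $\iota(T)$, and join $\iota(o)$ to the \emph{anchor} $\iota(*)$.

\begin{lemma}\label{lem:plant}
If $T$ has $t$ vertices and $td\leq(1-\kappa)L$, then planting $T$ changes the law of $\mathbb G(N,p)$ by at most $N^{-\kappa/3}$ in total variation.
\end{lemma}

\begin{proof}
Let $X$ be the number of injections for which planting leaves the graph unchanged. The new law has density $X/\E X$, and $\E X\geq(1-o(1))Nd^t\ee^{-td}\geq N^\kappa$.

Consider two injections, with images $S,S'$ of $T$ and anchors $y,y'$. If $S\cap S'=\emptyset$, $y\notin S'$, and $y'\notin S$, the probability that both are counted is $(1-p)^{-t^2}$ times the product of their probabilities. In all other cases, if both are counted then either $S=S'$ or $S\cup S'$ is a component, because each of $S,S'$ is connected and has exactly one outgoing edge. Given the graph and the first injection, this leaves at most $(2t)^{t+1}=N^{o(1)}$ choices for the second, since $t\leq\sqrt L$. Hence $\operatorname{Var}X\leq N^{-\kappa+o(1)}(\E X)^2$, and the claim follows.
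\end{proof}

\subsection{Leaves -- proof of Theorem \ref{thm:lower} (i)}

Here $\ell\asymp1$ and $\eta_*\asymp L/N$. We write $X\prec Y$ for $X\leq L^CY$.

\emph{Existence.} By Theorem \ref{thm:law}, some $x\notin\cL$ is typical at $\ii\eta_*$. The spectral measure $\nu$ of $H$ at $x$ satisfies $\nu([-\eta,\eta])\leq2\eta\Im G_{xx}(\ii\eta)\leq2\Gamma\eta$ for all $\eta=2^j\eta_*$, $j\geq0$. If $\nu([-2^j\eta_*,2^j\eta_*])=0$, a dyadic decomposition gives $\sigma\leq\Im G_{xx}(\ii\eta_*)\leq8\Gamma2^{-j}$. Thus $\nu$ has an atom at distance $O(\eta_*)$ from $0$. Since $\f e_x\in\cK^\perp$ by Lemma \ref{lem:confined}, there is an eigenvector in $\cK^\perp$ with $\abs\lambda\lesssim L^{3/2}/N$.

\emph{Reduction to a small subspace.} The upper bound on $q$ is Theorem \ref{thm:main} (i). For the lower bound, we plant a single vertex $m:=\lfloor N^{\kappa/4}\rfloor$ times in succession. By Lemma \ref{lem:plant}, this changes the law by at most $mN^{-\kappa/3}=o(1)$. With high probability we obtain leaves $x_j$ with anchors $y_j$, all distinct, with no edges between the anchors. The remaining vertices induce $\mathbb G(N-2m,p)$, with adjacency matrix $A'$. The edges from the $y_j$ to this graph form independent Bernoulli vectors $\f a_j$, independent of $A'$. The preceding results apply to both $A$ and $A'$.

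Let $U$ be the set of vertices of $A'$ that are not light in $A'$, let $\Pi$ be the spectral projection of $A'$ on $[-\sqrt m/N,\sqrt m/N]$, and let $V$ be the range of $\f 1_U\Pi$. The confined eigenvectors of $A'$ vanish on $U$, so that \eqref{projection} gives $\dim V\prec\sqrt m$.

Let $\f u\in\cK^\perp$ be a unit eigenvector of $A$ with $\abs\lambda\leq L^2/N$, and let $\f u'$ be its restriction to the vertices of $A'$. The eigenvalue equation gives $u_{y_j}=\lambda u_{x_j}$ and
\begin{equation}\label{leaf}
\scal{\f a_j}{\f u'}=(\lambda^2-1)u_{x_j},\qquad(A'-\lambda)\f u'=-\lambda\sum_ju_{x_j}\f a_j.
\end{equation}
Since $\norm{\f u}_\infty\prec N^{-1/2}$ and $\norm A\leq\Delta$, we get $\norm{(A'-\lambda)\f u'}\prec\sqrt mN^{-3/2}$, and therefore $\norm{(1-\Pi)\f u'}\prec N^{-1/2}$. Moreover, at most $N^{1-c}$ vertices lie outside $U$. Hence $\f 1_U\Pi\f u'$ belongs to
\[
\mathcal V:=\{\f v\in V:\ 1/2\leq\norm{\f v}\leq1,\ \norm{\f v}_\infty\leq L^CN^{-1/2}\},
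\]
a set that depends only on $A'$.

\emph{A large deviation bound.} We claim that there is a constant $\gamma>0$ such that, conditionally on $A'$, for each $\f v\in\mathcal V$,
\begin{equation}\label{ld}
\P\Bigl(\supp\f a_j\subset U,\ \abs{\scal{\f a_j}{\f v}}\geq\frac{\gamma d}{2\sqrt N}\Bigr)\geq m^{-1/4}.
\end{equation}
Let $F(t):=N^{-1}\abs{\{x:\sqrt N\abs{v_x}\geq t\}}$. As $\int_0^\infty2tF(t)\,\dd t\geq1/4$, there is $t\in[1/4,L^C]$ with $F(t)\geq t^{-3}/50$. For $\gamma\leq1/100$, after replacing $\f v$ with $-\f v$ if necessary, we can choose a set $Y\subset U$ of size $\lceil\gamma Nt^{-3}\rceil$ on which $\sqrt Nv_x\geq t$.

The number of ones of $\f a_j$ in $Y$ is binomial with mean $\beta\in[\gamma dt^{-3},128\gamma d]$. It equals $0$ with probability at least $\ee^{-2\beta}$, and it equals $k:=\lceil\gamma d/t\rceil$ with probability at least $(\beta/k)^k\ee^{-2\beta}$. If $k=1$ then $\beta/k\geq L^{-C}$. Otherwise $k\leq2\gamma d/t$ and $(\beta/k)^k\geq\exp(-2\gamma d\,t^{-1}\log(1+2t^2))$. For small enough $\gamma$, both probabilities are thus at least $2m^{-1/4}$.

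Now condition on the entries of $\f a_j$ outside $Y$. They are supported in $U$ with probability at least $1/2$. If their contribution to $\scal{\f a_j}{\f v}$ is at most $-\gamma d/(2\sqrt N)$ we use the first outcome, and otherwise the second. This proves \eqref{ld}.

\emph{Conclusion.} Choose a $1/N$-net in $\mathcal V$ with at most $(3N)^{\dim V}\leq\exp(L^C\sqrt m)$ points. By Chernoff's inequality and a union bound, with high probability the event in \eqref{ld} occurs for at least $m^{3/4}/2$ indices $j$, simultaneously for all $\f v$ in the net. Take the point $\f v$ of the net closest to $\f 1_U\Pi\f u'$. Then
\[
\sum_j\scal{\f a_j}{\f 1_U\f u'-\f v}^2\leq\norm A^2\norm{\f 1_U\f u'-\f v}^2\prec1/N,
\]
so that one of these indices satisfies $\abs{\scal{\f a_j}{\f u'-\f v}}\leq N^{-1/2}$. For this index, \eqref{leaf} gives $\abs{u_{x_j}}\geq(\gamma d/2-1)N^{-1/2}$. Hence $q(\f u)\gtrsim L^2/N$.\qed

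\subsection{Almost confined eigenvectors -- proof of Theorem \ref{thm:lower} (ii)}

The following construction shows that the quadratic exponent in Lemma \ref{lem:uc} is attained by trees.

\begin{lemma}\label{lem:tree}
For each integer $k\geq10$ there is a tree $T$ with root $o$ and at most $16k$ vertices, which has a simple eigenvalue $\mu$ with $\abs{\mu-2}\leq2^{1-k}$ whose unit eigenvector $\f w$ satisfies $0<\abs{w_o}\leq2^{-k^2/2}$.
\end{lemma}

\begin{proof}
Start from the path $1,2,\dots,2k$, with root $o:=2k$. Attach five leaves to $1$ and nine leaves to each of $2,\dots,k$. Join each of $k+1,\dots,2k$ to the centre of its own star with four leaves.

For $j\leq k$, let $T_j$ consist of $1,\dots,j$ and their leaves, and let $g_j(\lambda):=((\lambda-A_{T_j})^{-1})_{jj}$. These rational functions satisfy $g_1=1/(\lambda-5/\lambda)$ and $g_j=1/(\lambda-9/\lambda-g_{j-1})$. By induction, $g_j(2)=-2$ and $-g_j'(2)\geq4^j$. The spectral measure $\nu$ of $T_k$ at the vertex $k$ therefore has no atom at $2$, and $\int(2-t)^{-2}\,\nu(\dd t)\geq4^k$. Hence $T_k$ has an eigenvalue $2+\delta$ with $0<\abs\delta\leq2^{-k}$. Let $\phi$ be a corresponding eigenvector, extended by zero to $T$.

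Define $\psi$ by adding to $\phi$ the value $-\phi_k$ at the centre of the star joined to $k+1$, and the value $-\phi_k/2$ at its four leaves. Then $(A_T-2)\psi=\delta\phi$, so that
\[
\norm{(A_T-2-\delta)\psi}=\abs\delta\,\norm{\psi-\phi}<\abs\delta\,\norm\psi.
\]
Thus $T$ has an eigenvalue $\mu$ with $\abs{\mu-2-\delta}<\abs\delta$, and in particular $0<\abs{\mu-2}\leq2^{1-k}$.

Let $\f w$ be a unit eigenvector for $\mu$. As $\mu\notin\{0,\pm2\}$, its values off the path are multiples of its values on the path, which in turn are determined recursively by $w_o$. So $w_o\neq0$ and $\mu$ is simple. For $k<j\leq2k$ the recursion reads
\[
w_{j-1}+w_{j+1}=\Bigl(\mu-\frac\mu{\mu^2-4}\Bigr)w_j,\qquad w_{2k+1}:=0.
\]
The coefficient has modulus at least $2^{k-1}/3-3\geq2^{k/2}+1$. By downward induction, $\abs{w_{j-1}}\geq2^{k/2}\abs{w_j}$ for these $j$. Hence $1\geq\abs{w_k}\geq2^{k^2/2}\abs{w_o}$.
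\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower} (ii)]
Take $\kappa=1/2$ and $k:=\lfloor L/(32d)\rfloor$. By the assumption on $d$, the parameter $\ell$ is large, $k\geq\ell/64$, and $\ell^2\leq L$. By Lemma \ref{lem:plant}, we may plant the tree $T$ of Lemma \ref{lem:tree}. Let $y$ be its anchor, and extend $\f w$ by zero.

By \eqref{chernoff}, with high probability neither $y$ nor any of its neighbours outside $T$ is light. Each eigenvector $\psi$ in Lemma \ref{lem:confined} then vanishes at these vertices, and the eigenvalue equation at $y$ gives $\psi_o=0$. The restriction of $\psi$ to $T$ is thus either zero or an eigenvector of $T$ with an eigenvalue other than $\mu$. Hence $\f w\in\cK^\perp$.

Let $J$ be the interval with centre $\mu$ and radius $2^{1-k^2/2}$, so that $N\abs J\geq1$. Since $\norm{(A-\mu)\f w}=\abs{w_o}$, we have $\norm{\Pi_J\f w}^2\geq3/4$. For a constant $\gamma\in(0,1)$, Lemma \ref{lem:graph} and Markov's inequality show that with high probability at most $N^{1-\gamma/10}$ vertices have $s_x>\gamma\ell$. For these we use $(\Pi_J)_{xx}\leq1$, and for the others \eqref{projection}. For small enough $\gamma$ we find
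\[
\Tr\Pi_J\leq N^{1-\gamma/10}+8NL^22^{-k^2/2}\ee^{C\ell+C\gamma^2\ell^2}\leq NL^2\ee^{-c\ell^2}.
\]
In an orthonormal eigenbasis of the range of $\Pi_J$, some vector $\f u$ has $\scal{\f u}{\f w}^2\geq3/(4\Tr\Pi_J)$. As $\f w$ is supported on at most $\sqrt L$ vertices, $q(\f u)\geq\scal{\f u}{\f w}^2/\sqrt L\geq\ee^{c\ell^2}/(NL^3)$.
\end{proof}

\appendix

\section{Basic estimates on the resolvent and the graph}\label{app}

\begin{lemma}
For $z=E+\ii\eta$ with $\eta>0$, the following holds for $H$ and each of its minors:
\begin{gather}
-1/G_{xx}=z+\frac1d\sum_{v,w\neq x}A_{xv}A_{xw}G^{(\{x\})}_{vw},\label{schur}\\
\Im G=\eta G^*G\ \text{ is real symmetric, and }\ 0\leq\Im G\leq1/\eta,\label{ward}\\
\sum_{x\notin T}\abs{G_{xx}-G^{(T)}_{xx}}\leq\abs T/\eta,\label{stability}\\
\Im G_{xx}(E+\ii\eta)\geq\tfrac12\Im G_{xx}(E+2\ii\eta),\qquad\abs{G_{xx}(E+\ii\eta)}\leq2\abs{G_{xx}(E+2\ii\eta)}.\label{monotone}
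\end{gather}
\end{lemma}

\begin{proof}
Equation \eqref{schur} is Schur's formula. Both \eqref{ward} and the first part of \eqref{monotone} follow from the spectral theorem. For \eqref{stability}, remove one vertex $v$ at a time, using $G_{xx}-G_{xx}^{(\{v\})}=G_{xv}^2/G_{vv}$ and $\sum_x\abs{G_{xv}}^2=\Im G_{vv}/\eta$. The second part of \eqref{monotone} follows by integrating $\abs{\partial_\eta G_{xx}}\leq\Im G_{xx}/\eta\leq\abs{G_{xx}}/\eta$.
\end{proof}

Since $(1-\log2)/2>1/7$, Chernoff's inequality gives, for a fixed vertex $x$ and a fixed set $T$ of $o(N)$ vertices,
\begin{equation}\label{chernoff}
\P(x\text{ has fewer than }d/2\text{ neighbours outside }T)\leq\ee^{-d/7}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:graph}]
If $s_x\geq s$, the graph contains a tree through $x$ with $j\leq2s$ vertices, of which $s$ are light. For a given tree, the edges leaving it from distinct vertices are independent of each other and of its own edges. By \eqref{chernoff},
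\[
\P(s_x\geq s)\leq\sum_{j\leq2s}\binom{N-1}{j-1}j^{j-2}p^{j-1}2^j\ee^{-ds/7}\leq\sum_{j\leq2s}(2\ee d)^j\ee^{-ds/7}\leq\ee^{-ds/8}.
\]
The choices $s=\lceil16L/d\rceil$ and $s=1$, with Markov's inequality, yield the last two bounds in (i). A given degree exceeds $\Delta$ with probability at most $(\ee d/\Delta)^\Delta\leq N^{-2}$, which gives the first.

The probability that some set of $j\leq3\sqrt N$ vertices spans more than $5j/4$ edges is at most
\[
(\ee N/j)^j(2jp)^{5j/4}\leq\bigl(Cd^{5/4}(j/N)^{1/4}\bigr)^j,
\]
and the sum over $j$ is $o(1)$. Finally, if $2\abs S$ vertices of $\partial S$ each had two neighbours in $S$, then $3\abs S$ vertices would span at least $4\abs S$ edges.
\end{proof}

\end{document}
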